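\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{mathrsfs}
\usepackage{hyperref}

\newtheorem*{maintheorem}{Main Theorem}
\newtheorem*{MU}{Mazur--Ulam theorem}
\newtheorem*{CW}{Cram\'er--Wold theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\bx}{\mathscr{B}_X}
\newcommand{\me}{\mathcal{P}_X}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[L\'evy--Prokhorov isometries via half-spaces]{A short proof of the characterisation of L\'evy--Prokhorov isometries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Gy.P. Geh\'er and T. Titkos, every surjective isometry of the space of Borel probability measures on a separable real Banach space, equipped with the L\'evy--Prokhorov metric, is the push-forward by an affine isometry. Their proof recovers finitely supported measures one atom at a time. Here we give a much shorter proof, which treats all measures at once. It rests on the observation that the mass of a half-space can be read off from the distances to the sets of measures concentrated on parallel half-spaces. An isometry which fixes the Dirac measures preserves these sets, so it is the identity by the Cram\'er--Wold theorem.
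\end{abstract}

\maketitle

\section{Introduction}

When a metric space is built from a simpler one, its isometries often come from transformations of that simpler space. The model result is the Banach--Stone theorem on spaces of continuous functions, and there are by now many analogues for spaces of probability measures. On the real line, surjective isometries were described by Dolinar and Moln\'ar \cite{DM} for the Kolmogorov--Smirnov metric, by Moln\'ar \cite{Mo} for the L\'evy metric, and by Geh\'er \cite{Ge} for the Kuiper metric. For the Wasserstein metric see \cite{BK,Kl}, and for surveys see \cite{GTV,Vi}.

This note concerns the L\'evy--Prokhorov metric, which was introduced in \cite{Pr} in order to metrise weak convergence. Let $X$ be a separable real Banach space, $\bx$ its Borel $\sigma$-algebra, and $\me$ the set of probability measures on $\bx$. Write $B_\eps(x)$ for the open ball with centre $x$ and radius $\eps$, and put $A^\eps:=\bigcup_{x\in A}B_\eps(x)$. The \emph{L\'evy--Prokhorov distance} of $\mu,\nu\in\me$ is
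\begin{equation}\label{LP}
\pi(\mu,\nu):=\inf\left\{\eps>0\,\big|\,\forall\;A\in\bx\colon \mu(A)\leq\nu(A^\eps)+\eps\right\}.
\end{equation}
Geh\'er and Titkos \cite{GT} proved that every surjective isometry of $(\me,\pi)$ is induced by an affine isometry of $X$. To our knowledge, theirs is the only proof in the literature. After reducing to an isometry which fixes the Dirac measures, they study the \emph{witness function} $x\mapsto\pi(\delta_x,\mu)$ of a finitely supported $\mu$, and use it to detect the atoms at the vertices of the convex hull of the support. They then remove these atoms one by one, and at each stage they recover a rescaled witness function of the remainder by a lengthy case analysis. Induction on the size of the support and a density argument finish the proof.

We keep the reduction, and replace everything after it by the answer to the following question:
\begin{center}
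\emph{How far is a given measure from the set of all measures\\ concentrated on a given closed half-space?}
\end{center}
The distance is at most $r$ precisely when the mass lying farther than $r$ from the half-space is at most $r$. Sliding the half-space, we therefore recover the mass of every half-space, and hence the measure. No induction, approximation by finitely supported measures, geometry of polytopes or auxiliary metric is needed. The argument is the same in every dimension, whereas the shortcuts indicated in \cite[Section 4]{GT} apply only to certain infinite dimensional spaces.

Let us record what is borrowed. Our first step is a condensed form of the first step of \cite{GT}, and the idea of recognising Dirac measures through the relation ``distance one'' goes back to \cite{DM,Mo}. Part (i) of Lemma \ref{half} is a variant of an observation on convex hulls in the proof of \cite[Proposition 3.7]{GT}. The general plan of reducing such a problem to the injectivity of a Radon transform was used for the Wasserstein metric by Kloeckner \cite{Kl} and by Bertrand and Kloeckner \cite{BK}, who project onto the measures supported on a geodesic. The new point here is the use of part (ii) of Lemma \ref{half}. No result of these papers is assumed below.

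\section{The setting and the statement of the theorem}\label{setting}

Throughout, $X$ is a separable real Banach space, and we disregard the trivial case $X=\{0\}$. It is standard that $\pi$ is a metric bounded by $1$, see e.g. \cite[Section 6]{Bi}. Directly from the definition, the inequalities in \eqref{LP} hold for every $\eps>\pi(\mu,\nu)$, and Dirac measures satisfy
\begin{equation}\label{dirac}
\pi(\delta_x,\delta_y)=\min\{1,\|x-y\|\}\qquad(\forall\;x,y\in X).
\end{equation}
The \emph{support} $S_\mu$ of $\mu\in\me$ consists of the points all of whose open neighbourhoods have positive measure. By separability $\mu(S_\mu)=1$, so an open set has positive measure if and only if it meets $S_\mu$. The \emph{push-forward} of $\mu$ by a Borel map $T$ is the measure $T_\#\mu\colon A\mapsto\mu(T^{-1}[A])$. We abbreviate $\{x\in X\,|\,f(x)>t\}$ to $\{f>t\}$, and similarly for other inequalities.

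If $\psi$ is a surjective isometry of $X$, then $\psi_\#$ is clearly a surjective isometry of $(\me,\pi)$. The theorem of \cite{GT} says that there are no others.

\begin{maintheorem}
Suppose that $X$ is a separable real Banach space and that $\varphi\colon\me\to\me$ is a surjective map with $\pi(\varphi(\mu),\varphi(\nu))=\pi(\mu,\nu)$ for all $\mu,\nu\in\me$. Then $\varphi=\psi_\#$ for some surjective affine isometry $\psi\colon X\to X$, that is,
$$
(\varphi(\mu))(A)=\mu(\psi^{-1}[A])\qquad(\forall\;\mu\in\me,\ A\in\bx).
$$
\end{maintheorem}

We shall use two classical theorems, from \cite{MU} and \cite{CW} respectively.

\begin{MU}
A surjective isometry between real normed spaces is affine.
\end{MU}

\begin{CW}
If $\mu,\nu\in\me$ satisfy $\mu(\{f>t\})=\nu(\{f>t\})$ for every $f\in X^*$ of norm one and every $t\in\R$, then $\mu=\nu$.
\end{CW}

The latter is stated in \cite{CW} for $\R^n$, where it follows from the uniqueness theorem for characteristic functions. We recall the routine passage to $X$. By scaling, the hypothesis holds for all $f\in X^*$. By the case of $\R^n$, the images of $\mu$ and $\nu$ under any continuous linear map $X\to\R^n$ coincide, so $\mu$ and $\nu$ agree on the algebra of cylinder sets. This algebra generates $\bx$: by separability and the Hahn--Banach theorem, closed balls are countable intersections of closed half-spaces, and open sets are countable unions of closed balls.

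\section{Proof}\label{proof}

There are three steps. The first produces $\psi$, the second is a computation with half-spaces which does not involve $\varphi$, and the last combines the two.

\subsection{First step: the action on Dirac measures}

We begin by describing when two measures are at less than the maximal distance.

\begin{proposition}\label{unit}
For $\mu,\nu\in\me$ we have $\pi(\mu,\nu)<1$ if and only if $\|x-y\|<1$ for some $x\in S_\mu$ and $y\in S_\nu$.
\end{proposition}

\begin{proof}
If $\pi(\mu,\nu)<\eps<1$, then $\nu(S_\mu^\eps)\geq1-\eps>0$, so $S_\mu^\eps$ meets $S_\nu$. Conversely, given $x$ and $y$, choose $\rho>0$ with $\|x-y\|+2\rho<1$, and put
$$
\eps:=\max\left\{\|x-y\|+2\rho,\ 1-\mu(B_\rho(x)),\ 1-\nu(B_\rho(y))\right\}<1.
$$
If a Borel set $A$ misses $B_\rho(x)$, then $\mu(A)\leq\eps$. If it meets $B_\rho(x)$, then $B_\rho(y)\subseteq A^\eps$, and so $\nu(A^\eps)+\eps\geq1$. Hence $\pi(\mu,\nu)\leq\eps$.
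\end{proof}

\begin{lemma}\label{psi}
If $\varphi$ is as in the Main Theorem, then $\varphi(\delta_x)=\delta_{\psi(x)}$ for all $x\in X$, where $\psi$ is a surjective affine isometry of $X$.
\end{lemma}

\begin{proof}
Let $\U(\mu):=\{\vartheta\in\me\,|\,\pi(\mu,\vartheta)<1\}$. We claim that
\begin{equation}\label{char}
\mu\text{ is a Dirac measure}\quad\iff\quad\text{no }\nu\neq\mu\text{ satisfies }\U(\nu)\subseteq\U(\mu).
\end{equation}
Both directions follow from Proposition \ref{unit}. If $\mu$ is not a Dirac measure and $x\in S_\mu$, then $\delta_x\neq\mu$ and $\U(\delta_x)\subseteq\U(\mu)$. If $\mu=\delta_x$ and $\nu\neq\mu$, pick $y\in S_\nu\setminus\{x\}$. On the line through $x$ and $y$ there is a point $z$ with $\|z-y\|<1\leq\|z-x\|$, and then $\delta_z\in\U(\nu)\setminus\U(\mu)$.

The right-hand side of \eqref{char} is preserved by $\varphi$ and by $\varphi^{-1}$, so $\varphi(\delta_x)=\delta_{\psi(x)}$ for a bijection $\psi$ of $X$. By \eqref{dirac}, both $\psi$ and $\psi^{-1}$ preserve distances smaller than $1$. Cutting a segment into pieces shorter than $1$ and using the triangle inequality, we see that neither map increases any distance. Thus $\psi$ is an isometry, and it is affine by the Mazur--Ulam theorem.
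\end{proof}

\subsection{Second step: measures concentrated on a half-space}

For $f\in X^*$ of norm one and $c\in\R$, let
$$
\Hs_{f,c}:=\left\{\nu\in\me\,\big|\,\nu(\{f>c\})=0\right\}
\qquad\text{and}\qquad
\dist(\mu,\Hs_{f,c}):=\inf_{\nu\in\Hs_{f,c}}\pi(\mu,\nu).
$$
The only geometric fact we need is a restatement of $\|f\|=1$:
\begin{equation}\label{ball}
f[B_\eps(x)]=\big(f(x)-\eps,\,f(x)+\eps\big)\qquad(\forall\;x\in X,\ \eps>0).
\end{equation}

\begin{lemma}\label{half}
Let $f\in X^*$ have norm one, and let $c\in\R$, $r>0$ and $\mu\in\me$. Then
\begin{itemize}
\item[(i)] $\mu\in\Hs_{f,c}$ if and only if $\pi(\delta_x,\mu)=1$ for every $x\in\{f\geq c+1\}$;
\item[(ii)] $\dist(\mu,\Hs_{f,c})\leq r$ if and only if $\mu(\{f>c+r\})\leq r$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) By Proposition \ref{unit}, the second condition fails exactly when $B_1(y)$ meets $\{f\geq c+1\}$ for some $y\in S_\mu$. By \eqref{ball} this means that $S_\mu$ meets the open set $\{f>c\}$, that is, $\mu\notin\Hs_{f,c}$.

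(ii) Assume that $\dist(\mu,\Hs_{f,c})\leq r$. Given $\eps>r$, choose $\nu\in\Hs_{f,c}$ with $\pi(\mu,\nu)<\eps$. By \eqref{ball} we have $\{f>c+\eps\}^\eps\subseteq\{f>c\}$, whence
$$
\mu(\{f>c+\eps\})\leq\nu(\{f>c\})+\eps=\eps.
$$
Letting $\eps$ decrease to $r$ gives $\mu(\{f>c+r\})\leq r$.

Conversely, assume that $\mu(\{f>c+r\})\leq r$, and let $\eps>r$. By \eqref{ball} there is a $v\in X$ with $\|v\|<\eps$ and $f(v)=r$. Fix any $z\in\{f\leq c\}$ and define
$$
T(x):=\begin{cases}x-v&\text{if }f(x)\leq c+r,\\ z&\text{if }f(x)>c+r.\end{cases}
$$
This Borel map takes its values in $\{f\leq c\}$, so $\nu:=T_\#\mu$ belongs to $\Hs_{f,c}$. For every $A\in\bx$ it sends $A\cap\{f\leq c+r\}$ into $A^\eps$, and therefore
$$
\mu(A)\leq\mu(A\cap\{f\leq c+r\})+r\leq\nu(A^\eps)+\eps.
$$
Thus $\dist(\mu,\Hs_{f,c})\leq\eps$ for every $\eps>r$.
\end{proof}

\subsection{Final step: the action on $\me$}

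\begin{proof}[Proof of Main Theorem]
Take $\psi$ from Lemma \ref{psi}. Replacing $\varphi$ by $(\psi^{-1})_\#\circ\varphi$, we may assume that $\varphi$ fixes every Dirac measure, and we must show that it is the identity.

Now $\pi(\delta_x,\varphi(\mu))=\pi(\delta_x,\mu)$ for all $x$ and $\mu$. So by Lemma \ref{half}\,(i) the bijection $\varphi$ maps each $\Hs_{f,c}$ onto itself, and being an isometry, it preserves the distance to this set. Let $\mu\in\me$ and $t\in\R$, and let $f\in X^*$ have norm one. For every $r>0$, Lemma \ref{half}\,(ii) with $c=t-r$ yields
\begin{align*}
\mu(\{f>t\})\leq r&\iff\dist(\mu,\Hs_{f,t-r})\leq r\\
&\iff\dist(\varphi(\mu),\Hs_{f,t-r})\leq r\iff(\varphi(\mu))(\{f>t\})\leq r.
\end{align*}
Hence $\mu(\{f>t\})=(\varphi(\mu))(\{f>t\})$, and the Cram\'er--Wold theorem gives $\varphi(\mu)=\mu$.
\end{proof}

\section{Concluding remarks}

The completeness of $X$ was not used anywhere, so the Main Theorem holds, with the same proof, for every separable real normed space.

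It matters that we measure distances to the sets $\Hs_{f,c}$, and not only to Dirac measures. In \cite[Example 3.5]{GT} two measures on a three-point metric space are shown to have the same witness function. This can happen on the real line as well.

\begin{example}
Let $X=\R$ and $\mu_a:=\frac25\delta_{-3/2}+\frac15\delta_a+\frac25\delta_{3/2}$, where $|a|<\frac1{10}$. The distance $\pi(\delta_x,\mu_a)$ is the infimum of those $\eps>0$ for which $\mu_a(B_\eps(x))\geq1-\eps$. The gaps between consecutive atoms lie strictly between $\frac75$ and $\frac85$. Hence this inequality never holds if $\eps<\frac35$. If $\frac35\leq\eps<\frac45$, it holds exactly when $B_\eps(x)$ contains one of $\pm\frac32$. If $\frac45\leq\eps<1$, it holds exactly when $B_\eps(x)$ contains an atom, that is, when $|x|<\frac32+\eps$. None of these conditions involves $a$, so all the measures $\mu_a$ have the same witness function.
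\end{example}

Finally, Geh\'er and Titkos ask for a description of the L\'evy--Prokhorov isometries over other complete separable metric spaces, and we do not settle that question here. We only note that the proof of Lemma \ref{half} used the linear structure solely through \eqref{ball} and the translation by $v$. It therefore seems natural to try the same approach in spaces where Busemann functions can take the place of linear functionals.

\end{document}
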